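\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nab}{\tilde{\nabla}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ima}{Im}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Infinitesimal bendings of complete hypersurfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jimenez \cite{Ji} showed that a complete hypersurface of $\R^{n+1}$, $n\geq 4$, free of totally geodesic open subsets and of certain cylinders, can be infinitesimally bent only along ruled strips. We give a short and self-contained proof. We show directly that the first variation of the shape operator has rank at most one. The rulings are then the nullity leaves of a Codazzi tensor on the set where its rank is maximal, and so they are complete.
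\end{abstract}

An \emph{infinitesimal bending} of an isometric immersion $f\colon M^n\to\R^{n+1}$ is a smooth map $\tau\colon M^n\to\R^{n+1}$ such that
\begin{equation}\label{bending}
\<\nab_X\tau,f_*Y\>+\<f_*X,\nab_Y\tau\>=0
\end{equation}
for all tangent vectors $X,Y$, where $\nab$ is the Euclidean derivative. An example is the variational field of an \emph{isometric bending}, that is, of a smooth family of isometric immersions $f_t$ with $f_0=f$. One calls $\tau$ \emph{trivial} if $\tau=\mathcal{D}f+w$ for a constant skew-symmetric endomorphism $\mathcal{D}$ and a constant vector $w$. The first variation of the shape operator $A$ in the direction of $\tau$ is a symmetric tensor $B$, which vanishes on a connected open set exactly when $\tau$ is trivial there.

Locally, it is classical that $B=0$ wherever $A$ has rank at least three; see \cite{DaRo}. The hypersurfaces of rank two that carry non-trivial infinitesimal bendings were classified by Dajczer and Vlachos \cite{DaVl}, after work of Sbrana, and they form a large class.

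Completeness leaves much less room. A \emph{ruled strip} is a connected hypersurface, possibly with boundary, foliated by leaves that are mapped isometrically onto entire $(n-1)$-dimensional affine subspaces. These leaves are the \emph{rulings}. A \emph{cylinder} over $g\colon L^m\to\R^{m+1}$ is an immersion congruent to $g\times Id\colon L^m\times\R^{n-m}\to\R^{n+1}$. Dajczer and Gromoll \cite{DaGr} proved that, once certain cylinders are excluded, the isometric bendings of a complete hypersurface are confined to ruled strips. The infinitesimal counterpart is the following theorem of Jimenez \cite{Ji}.

\begin{theorem}\label{main}
Let $M^n$, $n\geq 4$, be a complete Riemannian manifold and $f\colon M^n\to\R^{n+1}$ an isometric immersion. Suppose that the restriction of $f$ to a nonempty open subset is never totally geodesic, and never a cylinder over a hypersurface of $\R^4$ with complete one-dimensional leaves of relative nullity. Then an infinitesimal bending $\tau$ of $f$ can be non-trivial only along ruled strips.

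More precisely, $\rank B\leq 1$ everywhere, each connected component of $U=\{x\in M^n: B(x)\neq 0\}$ is a ruled strip whose rulings are the leaves of $\ker B$, and $\tau$ is trivial on every connected open set disjoint from $U$.
\end{theorem}

As in \cite{Ji}, the excluded cylinders include those over plane curves and over surfaces of $\R^3$, since these are cylinders over hypersurfaces of $\R^4$ foliated by complete lines of relative nullity.

The proof in \cite{Ji} divides $M^n$ according to the rank of $A$. In rank two, an analysis of the immersions $f+t\tau$ controls $B$ at the ends of the relative nullity leaves. The rulings are built from the splitting tensor, shown to be complete by means of a parametrization, and carried by limit arguments across the zeros of that tensor. The rank one region is then treated by transversality with limits of rulings. That $B$ has rank at most one is an outcome of this description.

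We proceed in the opposite order. If $B$ had rank two somewhere, a single open set would lead us to an excluded cylinder. Hence $\rank B\leq 1$, and $\ker B$ is from the outset a smooth distribution on all of $U$. Nothing has to be parametrized, extended or glued, and the immersions $f+t\tau$ play no role.

The tools are known, and we prove all of them. Lemma~\ref{equations} obtains the equations for $B$ in \cite{DaVl} from Darboux's rotation field. Lemma~\ref{algebra} is the algebra behind the classical rigidity theorem, used also with $A$ and $B$ interchanged. Lemma~\ref{nullity} is a form of the completeness theorem for nullity foliations of Chern and Lashof \cite{ChLa} and Ferus \cite{Fe}. Lemma~\ref{cylinder} is essentially Lemmas 1.8--1.10 of \cite{DaGr}, and the second equation in \eqref{odes} below appears in \cite{Ji}. The idea of avoiding a case analysis by following a nullity foliation adapted to the deformation was used for compact submanifolds by Florit and Guimar\~aes \cite{FlGu}, and in the infinitesimal setting by Dajczer and Jimenez \cite{DaJi}.

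\section{Preliminaries}

Throughout, $M^n$ is complete and $\tau$ is an infinitesimal bending of $f\colon M^n\to\R^{n+1}$. We identify $T_xM$ with $f_*T_xM\subset\R^{n+1}$, and the bivector $u\wedge v$ with the skew-symmetric map $w\mapsto\<v,w\>u-\<u,w\>v$. If $N$ is a local unit normal field, then $AX=-\nab_XN$. A \emph{Codazzi tensor} is a symmetric tensor $P$ with $(\nabla_XP)Y=(\nabla_YP)X$; the shape operator is one.

By \eqref{bending}, at each point there is a unique skew-symmetric endomorphism $\Omega$ of $\R^{n+1}$ such that $\nab_X\tau=\Omega X$ for all tangent $X$. This is the \emph{rotation field} of $\tau$. On a connected open set, $\tau$ is trivial if and only if $\Omega$ is constant.

\begin{lemma}\label{equations}
We have $\nab_X\Omega=N\wedge BX$, where $B$ is a Codazzi tensor and
\begin{equation}\label{gauss}
AX\wedge BY=AY\wedge BX.
\end{equation}
In particular, $\tau$ is trivial on a connected open set if and only if $B=0$ there.
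\end{lemma}

\begin{proof}
The identity $d(d\tau)=0$ reads $(\nab_X\Omega)Y=(\nab_Y\Omega)X$. Thus the form $\<(\nab_X\Omega)Y,Z\>$ on $TM$ is symmetric in $X,Y$ and skew-symmetric in $Y,Z$, so it vanishes. Hence $(\nab_X\Omega)Y=\<BX,Y\>N$ with $B$ symmetric, and skew-symmetry gives $\nab_X\Omega=N\wedge BX$. Now $d(d\Omega)=0$ reads
$$
N\wedge\big((\nabla_XB)Y-(\nabla_YB)X\big)=AX\wedge BY-AY\wedge BX.
$$
The two sides lie in the complementary subspaces $N\wedge TM$ and $\Lambda^2TM$, so both vanish.
\end{proof}

We take this as the definition of $B$. Since $\<\Omega N,N\>=0$, it amounts to
\begin{equation}\label{hessian}
\<BX,Y\>=\<\nab_X\nab_Y\tau-\nab_{\nabla_XY}\tau,N\>,
\end{equation}
so $B$ is the tensor used in \cite{DaVl} and \cite{Ji}. Reversing $N$ changes the signs of $A$ and $B$ but not their ranks or kernels. Along a curve, or a variation of a curve, we choose $N$ continuously. Thus no orientability is needed.

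\begin{lemma}\label{algebra}
Let $(P,Q)$ be either $(A,B)$ or $(B,A)$. At every point:
\begin{itemize}
\item[(i)] if $\rank P\geq 1$, then $Q(\ker P)\subset(\ker P)^\perp$;
\item[(ii)] if $\rank P\geq 2$, then $\ker P\subset\ker Q$;
\item[(iii)] if $\rank P\geq 3$, then $Q=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases \eqref{gauss} says that $PX\wedge QY=PY\wedge QX$. If $PY=0$, then $QY$ is a multiple of every nonzero vector in $\Ima P=(\ker P)^\perp$, which gives (i) and (ii). In general, $PX\wedge PY\wedge QX=0$ for all $X,Y$. If $\Ima P$ lies in no plane, this forces $PX\wedge QX=0$ for all $X$. Polarizing and using \eqref{gauss}, we get $PX\wedge QY=0$ for all $X,Y$, whence $Q=0$.
\end{proof}

The next lemma says that the rank of $A$ or $B$ cannot drop at the end of a geodesic tangent to its kernel.

\begin{lemma}\label{nullity}
Suppose that $P\in\{A,B\}$ has constant rank $k$ on an open set $V$. Then $\ker P$ is a totally geodesic distribution on $V$. Given a section $T$ of $\ker P$ near $x\in V$, set $\phi_t(y)=\exp_y(tT(y))$ and $\gamma(t)=\phi_t(x)$. If $\gamma([0,a))\subset V$, then $P\phi_{t*}X$ is parallel along $\gamma|_{[0,a]}$ for each $X\in T_xM$. In particular, $\rank P(\gamma(a))\geq k$.
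\end{lemma}

\begin{proof}
For sections $S,T$ of $\ker P$ and any $X$, the Codazzi equation gives
$$
\<P\nabla_ST,X\>=-\<T,(\nabla_SP)X\>=-\<T,(\nabla_XP)S\>=\<T,P\nabla_XS\>=0,
$$
which is the first assertion. Next let $h(s,t)=\phi_t(\sigma(s))$, where $\sigma$ is a curve with $\sigma'(0)=X$, and fix $0<a'<a$. For small $s$ the geodesics $h(s,\cdot)|_{[0,a']}$ stay in $V$, hence in leaves of $\ker P$. By the Codazzi equation again,
$$
\frac{D}{\partial t}\Big(P\frac{\partial h}{\partial s}\Big)
=\frac{D}{\partial s}\Big(P\frac{\partial h}{\partial t}\Big)=0.
$$
So $P\phi_{t*}X$ is parallel on $[0,a)$, and by continuity on $[0,a]$. Therefore $\Ima P(\gamma(a))$ contains the parallel transport of $\Ima P(x)$.
\end{proof}

Consider an open set where the \emph{relative nullity} $\Delta=\ker A$ has constant dimension. By Lemma~\ref{nullity} and the Gauss formula, its leaves are totally geodesic in $\R^{n+1}$. So $\Delta$ is a constant subspace of $\R^{n+1}$ along each leaf, and $f$ maps a complete leaf isometrically onto an affine subspace.

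The \emph{splitting tensor} $C_TX=-(\nabla_XT)_{\Delta^\perp}$ is defined for $T\in\Delta$ and $X\in TM$. It vanishes for $X\in\Delta$, and we regard $C_T$ as an endomorphism of $\Delta^\perp$. For a section $T$ of $\Delta$, the Gauss formula gives
\begin{equation}\label{mod}
\nab_XT\equiv-C_TX\pmod{\Delta}.
\end{equation}
If $P$ is a Codazzi tensor with $\Delta\subset\ker P$, then $(\nabla_TP)X=(\nabla_XP)T=-P\nabla_XT$, that is,
\begin{equation}\label{symmetric}
\nabla_TP=PC_T.
\end{equation}
In particular, $PC_T$ is symmetric.

\begin{lemma}\label{cylinder}
Let $G$ be a nonempty open set where $A$ has constant rank $k\in\{1,2\}$ and the leaves of $\Delta$ are complete. Suppose that every nilpotent $C_T$ on $G$ is zero. Then, on some nonempty open subset of $G$, $f$ is a cylinder over a plane curve, a surface of $\R^3$, or a hypersurface of $\R^4$ with complete one-dimensional leaves of relative nullity.
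\end{lemma}

\begin{proof}
No $C_T$ has a nonzero real eigenvalue. Otherwise, after scaling $T$, we have $C_TX=X\neq0$ at some $x\in G$. Extend $T$ to a local section of $\Delta$. In the notation of Lemma~\ref{nullity} we have $f\circ\phi_1=f+T$, so \eqref{mod} yields
$$
\phi_{1*}X=X+\nab_XT\in\Delta(x)=\Delta(\phi_1(x)).
$$
This is impossible, since $A\phi_{1*}X$ is the parallel transport of $AX\neq 0$.

As $k\leq2$, a $C_T$ with a real eigenvalue has only real eigenvalues, so it is nilpotent and hence zero. Let $\Delta_0=\{T\in\Delta:C_T=0\}$. If $k=1$, then $\Delta_0=\Delta$. If $k=2$ and $X,Y$ is an orthonormal basis of $\Delta^\perp$, then $\Delta_0$ is the kernel of the linear form $T\mapsto\<C_TX,Y\>$, because $X$ is an eigenvector of $C_T$ when this form vanishes. Thus $\Delta_0$ has codimension at most one in $\Delta$, and $\rank C_T=2$ for $T\notin\Delta_0$.

Take a nonempty connected open set $O\subset G$ where $\dim\Delta_0$ is constant. We claim that $\Delta_0$ is a constant subspace $E\subset\R^{n+1}$ on $O$. If $\Delta_0=\Delta$, this is immediate from \eqref{mod}. Otherwise, write locally $\Delta=\Delta_0\oplus\R T$ and let $S$ be a section of $\Delta_0$. By \eqref{mod} there is a one-form $\omega$ with $\nab_YS\equiv\omega(Y)T\pmod{\Delta_0}$. Applying \eqref{mod} once more,
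$$
0=\nab_X\nab_YS-\nab_Y\nab_XS-\nab_{[X,Y]}S
\equiv\omega(X)C_TY-\omega(Y)C_TX\pmod{\Delta}
$$
for all tangent fields $X,Y$. Since $\rank C_T=2$, we get $\omega=0$, proving the claim.

The union $O'$ of the leaves of $\Delta$ that meet $O$ is open, and $E\subset\Delta$ on $O'$. Since the leaves are complete, $E$ acts on $O'$ by translations along them, $(x,e)\mapsto\exp_xe$, and $f(\exp_xe)=f(x)+e$. Hence $L=O'\cap f^{-1}(E^\perp)$ is a submanifold, and the action restricts to a diffeomorphism $L\times E\to O'$ that exhibits $f|_{O'}$ as the cylinder over $f|_L\colon L\to E^\perp$. If $E=\Delta$, then $\dim L=k\leq 2$. Otherwise $\dim L=3$, and the relative nullity leaves of $f|_L$ are the complete lines in which the leaves of $\Delta$ meet $L$.
\end{proof}

\section{The proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{algebra}(iii), $f$ is totally geodesic on the open set where $\rank B\geq3$, so that set is empty. Therefore
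$$
W=\{x\in M^n:\rank B(x)=2\}
$$
is open. Suppose that $W\neq\emptyset$. Let $k$ be the maximum of $\rank A$ on $W$, and let $G\subset W$ be the open set where it is attained. We have $k\geq1$ by hypothesis and $k\leq2$ by Lemma~\ref{algebra}(ii).

\medskip
\noindent\emph{Step 1. The leaves of $\Delta$ in $G$ are complete.}
Let $\gamma\colon[0,a]\to M^n$ be a geodesic with $\gamma([0,a))$ inside such a leaf. We must show that $\gamma(a)\in G$. Lemma~\ref{nullity} gives $\rank A(\gamma(a))\geq k$, so it is enough to show that $\gamma(a)\in W$. If $B\gamma'(0)=0$, this follows from Lemma~\ref{nullity} applied to $B$ on $W$.

If $B\gamma'(0)\neq0$, then parts (ii) and (i) of Lemma~\ref{algebra} give $k=1$ and $B(\Delta)\subset\Delta^\perp$ on $G$. Near any point of $\gamma([0,a))$, extend $\gamma'$ to a section $T$ of $\Delta$, take a unit section $X$ of $\Delta^\perp$, and write
$$
AX=\lambda X,\qquad BT=bX,\qquad C_TX=cX.
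$$
Both $T$ and $X$ are parallel along $\gamma$, the latter because $\Delta$ is totally geodesic. From \eqref{symmetric}, the Codazzi equation for $B$ and the identity $\<BT,T\>=0$, we obtain along $\gamma$ that
\begin{equation}\label{odes}
\begin{aligned}
\lambda'&=\<(\nabla_TA)X,X\>=c\lambda,\\
b'&=\<(\nabla_TB)X,T\>=\<(\nabla_XB)T,T\>=-2\<BT,\nabla_XT\>=2cb.
\end{aligned}
\end{equation}
Hence $\|B\gamma'\|/\|A\|^2=|b|/\lambda^2$ is a positive constant on $[0,a)$. Since $A(\gamma(a))\neq0$, we conclude that $B\gamma'(a)\neq0$, whereas $\<B\gamma'(a),\gamma'(a)\>=0$ by continuity. This cannot happen for a symmetric endomorphism of rank at most one. Thus $\gamma(a)\in W$.

\medskip
\noindent\emph{Step 2. The set $W$ is empty.}
The cylinders in Lemma~\ref{cylinder} are excluded by hypothesis. So, by Step 1, at some point of $G$ there is a nilpotent $C_T\neq0$. Then $k=2$, and at that point $\Delta^\perp$ has a basis $X,Y$ with $C_TY=X$ and $C_TX=0$. By Lemma~\ref{algebra}(ii) we have $\ker A=\ker B=\Delta$ on $G$. Hence \eqref{symmetric} applies to both $P=A$ and $P=B$, and gives
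$$
\<PX,X\>=\<PC_TY,X\>=\<Y,PC_TX\>=0.
$$
Now \eqref{gauss} yields
$$
0=\<(AY\wedge BX-AX\wedge BY)Y,X\>=2\<AX,Y\>\<BX,Y\>.
$$
So one of the vectors $AX,BX\in\Delta^\perp$ is orthogonal to both $X$ and $Y$, and therefore vanishes. Then $X\in\Delta$, a contradiction.

\medskip
\noindent\emph{Step 3. The rulings.}
We now know that $B$ has rank one on $U$ and vanishes elsewhere. By Lemma~\ref{nullity}, $\ker B$ defines a smooth totally geodesic foliation of $U$ of codimension one, and a geodesic tangent to it never reaches a zero of $B$. Its leaves are therefore complete. By Lemma~\ref{algebra}(i), $\<AS,T\>=0$ for all $S,T\in\ker B$, so the leaves are also totally geodesic in $\R^{n+1}$. Being complete, they are mapped isometrically onto $(n-1)$-dimensional affine subspaces. Thus every component of $U$ is a ruled strip. Finally, $\tau$ is trivial on every connected open set disjoint from $U$ by Lemma~\ref{equations}.
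\end{proof}

\begin{remark}
The boundary of a component $\Sigma$ of $U$ also consists of complete rulings. Indeed, let $x_j\in\Sigma$ converge to $x$, and pass to a subsequence so that $\ker B(x_j)$ converges to a hyperplane $H\subset T_xM$. In the limit, $f(\exp_xv)=f(x)+v$ for $v\in H$. So $\exp_xH\subset\bar\Sigma$ is a complete totally geodesic hypersurface, mapped isometrically onto an affine subspace. Two such limits cannot meet transversally, since the rulings that approximate them would do so as well, and they coincide if they are tangent at a point. Hence these limits, among which are the rulings of $\Sigma$, partition $\bar\Sigma$.
\end{remark}

The bound on the rank of $B$ also gives the corollary drawn in \cite{Ji}.

\begin{corollary}
If in Theorem~\ref{main} the manifold is simply connected, then every infinitesimal bending $\tau$ of $f$ is the variational field of an isometric bending.
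\end{corollary}

\begin{proof}
Here $N$ is globally defined. By \eqref{gauss} and $\rank B\leq1$, the Codazzi tensors $A_t=A+tB$ satisfy $A_tX\wedge A_tY=AX\wedge AY$, hence the Gauss equation. The fundamental theorem of hypersurfaces, with the initial data of $f$ at a fixed point, provides an isometric bending $f_t$ with shape operators $A_t$. Differentiating the Gauss formula of $f_t$ at $t=0$ and using \eqref{hessian}, we see that its variational field has the same tensor $B$ as $\tau$. By Lemma~\ref{equations} the two fields differ by a trivial infinitesimal bending, which is removed by composing $f_t$ with a one-parameter group of rigid motions.
\end{proof}

\end{document}
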